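\documentclass[12pt,oneside]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newcommand{\dd}{\mathbf{d}}
\DeclareMathOperator{\mad}{mad}

\begin{document}
\title[Defective DP-colorings with any number of colors]{Defective DP-colorings of sparse simple graphs with any number of colors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\dd=(d_1,\dots,d_k)$ with $k\ge2$ and $1\le d_1\le\dots\le d_k$, let $g_{DP}(\dd,n)$ be the least number of edges in an $n$-vertex simple graph that is critical for $\dd$-defective DP-coloring. We prove that
$$g_{DP}(\dd,n)\ge \Big(k-\frac1{d_1+1}\Big)n+\frac{d_2-d_1+1}{d_1+1}$$
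whenever $d_2+1\ge\min\{k,C\}(d_1+1)$, where $C$ is an absolute constant. The case $k=2$ contains a theorem of Jing, Kostochka, Ma and Xu. For every $k$, the bound is sharp up to an additive constant for infinitely many $n$.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Defective Coloring}
A \emph{$(d_1,\dots,d_k)$-defective coloring} of a graph splits its vertices into $k$ classes so that the $s$-th class induces maximum degree at most $d_s$. How sparse can a graph without such a coloring be? Sparsity is usually measured by $\mad(G)$, the largest average degree of a subgraph of $G$; see \cite{BK} for two colors and \cite{DKMR} for more. Grzesik, Kopfov\'a, Kucheriya, Li and Prorok \cite{GKKLP} recently proved the mad conjecture on vertex partitions. It implies that $\mad(G)<2k-\sum_s 2/(d_s+2)$ suffices for such a coloring.

\subsection{Defective List Coloring}
A graph is \emph{$d$-defective $k$-choosable} if it can be colored from any lists of size $k$ so that each vertex shares its color with at most $d$ neighbors. Hendrey and Wood improved a bound of Havet and Sereni \cite{HS} as follows.

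\medskip\noindent{\bf Theorem A} (\cite{HW}){\bf.} \emph{If $\mad(G)<2k-\frac{2k}{d+2}$, then $G$ is $d$-defective $k$-choosable.}
\medskip

They noted that this also holds for DP-coloring. For fixed defects, both bounds above fall short of $2k$ by an amount linear in $k$.

\subsection{Defective DP-Coloring}
DP-coloring is due to Dvo\v r\'ak and Postle \cite{DP}.

\begin{definition}
A \emph{cover} of a simple graph $G$ consists of a graph $H$, whose vertices are called \emph{nodes}, and a partition of $V(H)$ into \emph{lists} $L(v)$, $v\in V(G)$. For $u\ne v$, the edges between $L(u)$ and $L(v)$ form a matching, which is empty unless $uv\in E(G)$. (A multigraph gets one matching for each parallel edge.)
\end{definition}

\begin{definition}
Suppose each node has an integer \emph{capacity}, and choose $\phi(v)\in L(v)$ for every $v$. An edge $uv$ is a \emph{conflict} if $\phi(u)\phi(v)\in E(H)$. We call $\phi$ a \emph{coloring} if, for every $v$, the number of conflicts at $v$ is at most the capacity of $\phi(v)$.

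A graph is \emph{$\dd$-colorable} if it has a coloring for every cover in which each list consists of $k$ nodes with capacities $d_1,\dots,d_k$. It is \emph{$\dd$-critical} if it is not $\dd$-colorable but all its proper subgraphs are.
\end{definition}

Write $f_{DP}(\dd,n)$ and $g_{DP}(\dd,n)$ for the least number of edges in an $n$-vertex $\dd$-critical multigraph and simple graph, respectively. The following two bounds are attained for infinitely many $n$.

\medskip\noindent{\bf Theorem B} (\cite{JKMSX}){\bf.} \emph{If $i\ge1$ and $j\ge2i+1$, then $f_{DP}((i,j),n)\ge\frac{(2i+1)n+j-2i}{i+1}$.}

\medskip\noindent{\bf Theorem C} (\cite{JKMX}){\bf.} \emph{If $i\ge3$ and $j\ge2i+1$, then $g_{DP}((i,j),n)\ge\frac{(2i+1)n+j-i+1}{i+1}$.}
\medskip

Kostochka and Xu \cite{KX} proved the bound of Theorem C for $i\in\{1,2\}$ and $j\ge2i$. Our aim is to extend Theorem C to any number of colors, without requiring the defects to grow with that number.

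\section{Results}

\begin{theorem}\label{main}
There is an absolute constant $C\ge2$ with the following property. Let $k\ge2$ and $1\le d_1\le\dots\le d_k$, and suppose that
\begin{equation}\label{hyp}
d_2+1\ge\min\{k,C\}\,(d_1+1).
\end{equation}
Then
$$g_{DP}(\dd,n)\ge\frac{\big(k(d_1+1)-1\big)n+d_2-d_1+1}{d_1+1}.$$
For infinitely many $n$, this is sharp up to an additive constant depending only on $\dd$.
\end{theorem}

For $k=2$, condition \eqref{hyp} reads $d_2\ge2d_1+1$, and we obtain the bound of Theorem C. Since a graph that is not $\dd$-colorable has a $\dd$-critical subgraph, Theorem \ref{main} and Proposition \ref{constr} below determine the exact threshold for the maximum average degree.

\begin{corollary}\label{cor}
Under the assumptions of Theorem \ref{main}, every simple graph $G$ with $\mad(G)\le2k-\frac2{d_1+1}$ is $\dd$-colorable. No larger bound on $\mad(G)$ suffices.
\end{corollary}

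For example, there is one constant $d$ such that the threshold for $(1,d,\dots,d)$-colorability equals $2k-1$ for every $k\ge2$.

The bounds in Theorems B and C differ by a single edge. With many colors, simple graphs and multigraphs behave very differently. Take a star with $d_k+1$ leaves and give each edge multiplicity $k$. A cover may join the lists of adjacent vertices completely, so this multigraph is not $\dd$-colorable. Its maximum average degree is only $2k-\frac{2k}{d_k+2}$.

Our constant $C$ is very large. We do not know whether $\min\{k,C\}$ in \eqref{hyp} can be replaced by $2$, and we do not determine the best additive term for $k\ge3$.

Section 3 restates the lower bound in terms of potentials. Section 4 treats the case $d_2+1\ge k(d_1+1)$, which includes a short new proof of Theorem C. Section 5 removes the dependence on $k$ and is the main part of the proof. Section 6 contains the constructions.

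\section{A More General Setting}

From now on all graphs are simple. We write $\ell(v)=|L(v)|$, and $\|X\|$ for the number of edges of $G[X]$. A node \emph{kills} its neighbors in other lists, and a colored vertex kills what its chosen node kills.

\begin{definition}
Fix integers $k,D\ge2$ and $R\ge2D$. In a \emph{$(D,R)$-cover}, each list has at most $k$ nodes. At most one node in each list is \emph{poor} and has capacity $D-1$. The others are \emph{rich} and have capacity $R-1$. The \emph{potential} of $X\subseteq V(G)$ is
$$\rho(X)=\sum_{v\in X}\big(D\ell(v)-1\big)-D\|X\|.$$
\end{definition}

\begin{theorem}\label{gen}
There is an absolute constant $C\ge2$ such that, if $R\ge\min\{k,C\}D$, then a $(D,R)$-cover has a coloring in each of the following cases:
\begin{itemize}
\item[(a)] $\rho(X)\ge0$ for all $X\subseteq V(G)$;
\item[(b)] all lists have size $k$, and $\rho(X)\ge D-R$ for all $X\subseteq V(G)$.
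\end{itemize}
\end{theorem}

We use the following standard extension step; compare \cite{HW,JKMSX}. Suppose that $G[A]$ is colored and that $\rho(A\cup X)\ge\rho(A)$ for all $X\subseteq V(G)\setminus A$. For each $v\notin A$, keep $\ell(v)-|N(v)\cap A|$ nodes not killed by $A$. This number is positive, as we see by taking $X=\{v\}$. In the resulting \emph{residual cover} of $G-A$, the potential of $X$ is $\rho(A\cup X)-\rho(A)$. So the residual cover satisfies (a), and any coloring of it completes the coloring of $G$.

\begin{proof}[Proof of the lower bound in Theorem \ref{main}]
Let $G$ be $\dd$-critical and fix a cover with no coloring. Put $D=d_1+1$ and $R=d_2+1$. Lowering the capacities $d_3,\dots,d_k$ to $d_2$ gives a $(D,R)$-cover with no coloring. By Theorem \ref{gen}(b), some set $A$ has $\rho(A)\le D-R-1$. Choose a maximal such $A$.

If $A\ne V(G)$, then $G[A]$ has a coloring with the original capacities. It extends to $G$ by the maximality of $A$ and Theorem \ref{gen}(a), a contradiction. Thus $\rho(V(G))\le D-R-1$, which is the required inequality.
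\end{proof}

\section{Proof of Theorem \ref{gen} for $R\ge kD$}

Let $\Delta=0$ in case (a) and $\Delta=R-D$ in case (b). We split each edge $uv$ into nonnegative integer \emph{shares} $p(u,v)$ and $p(v,u)$ with sum $D$, held by $u$ and $v$, respectively. The \emph{debt} of $v$ is
$$\max\Big\{0,\ \sum_{u\in N(v)}p(v,u)-\big(D\ell(v)-1\big)\Big\},$$
and $v$ is a \emph{debtor} if its debt is positive.

Some splitting has total debt at most $\Delta$; this is a variant of Hakimi's theorem \cite{Hak}. Indeed, take $D$ copies of each edge and $D\ell(v)-1$ copies of each vertex $v$. Since $\rho\ge-\Delta$, the defect form of Hall's theorem matches all but at most $\Delta$ edge copies to copies of their ends. Give each unmatched copy to either end.

Call $uv$ \emph{hard}, and direct it from $u$ to $v$, if $p(u,v)=D$. An edge with two positive shares is \emph{soft}. Since $D\ge2$, moving one unit from the tail to the head of a hard edge makes it soft. Start with a splitting of total debt at most $\Delta$ that has the fewest hard edges. Moving one unit around a directed cycle, or along a hard edge leaving a debtor, does not increase the total debt. Hence, with all vertices still uncolored, we have:

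\smallskip
\noindent$(*)$ \emph{The hard edges form no directed cycle. The uncolored debtors have total debt at most $\Delta$, and no hard edge leaves any of them.}
\smallskip

An uncolored vertex is \emph{ready} if all hard edges leaving it end at colored vertices. By $(*)$, a ready vertex exists as long as some vertex is uncolored. We color ready vertices one at a time so that no hard edge becomes a conflict. We maintain $(*)$, and we change shares only on edges with both ends uncolored.

\medskip\noindent{\bf Case 1:} \emph{Some ready vertex $v$ is not a debtor.}
Let $z$ be $\ell(v)$ minus the number of hard edges leaving $v$. The shares of $v$ on soft edges sum to at most $Dz-1$. So $z\ge1$, and there are at most $Dz-1$ soft edges at $v$. At least $z$ nodes of $L(v)$ are not killed by the out-neighbors of $v$. Choose one of them, taking a rich one if $z\ge2$. As $R\ge kD$, its capacity is at least $Dz-1$, so it will never be exceeded.

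\medskip\noindent{\bf Case 2:} \emph{All ready vertices are debtors.}
Then we are in case (b). Fix a ready vertex $v$.

Suppose a soft edge joins $v$ to an uncolored non-debtor $w$. Since $w$ is not ready, there is a nontrivial directed path of uncolored vertices from $w$ to a ready vertex. This last vertex is a debtor, possibly $v$. Move one unit from $v$ to $w$ on $vw$, and one unit from tail to head on each edge of the path. The total debt is unchanged, and there is no new debtor. Only $vw$ can become hard, and then it is directed to $v$. So $(*)$ still holds. Because $G$ is simple, the first edge of the path does not contain $v$. Hence the number of hard edges not containing $v$ has decreased.

Repeating this with the same $v$, we reach either Case 1 or a splitting in which every soft edge at $v$ leads to a colored vertex or to a debtor. In the latter situation, let $\delta$ be the debt of $v$, and let $s$ be the number of soft edges from $v$ to uncolored vertices. By $(*)$, $\delta+s\le\Delta$. For $\alpha\in L(v)$, let $n_\alpha$ be the number of colored vertices that kill $\alpha$. All edges from $v$ to colored vertices are soft, so $\sum_\alpha n_\alpha+s\le kD-1+\delta$. Therefore
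$$\sum_{\alpha\in L(v)}(n_\alpha+s)\le kD-1+\delta+(k-1)s<kD+(k-1)\Delta=D+(k-1)R.$$
Thus some $\alpha$ has capacity at least $n_\alpha+s$. Color $v$ with $\alpha$; its capacity will never be exceeded.

In both cases one more vertex is colored, so the process ends with a coloring of $G$.\qed

\section{Proof of Theorem \ref{gen} for $R<kD$}

Here $CD\le R<kD$. The main step is the following lemma.

\begin{lemma}\label{key}
There is an absolute positive integer $C_0$ with the following property. Let $D\ge2$ be an integer, and let $V(G)$ be partitioned into a set $\Lambda$ and an independent set $I$. Let $b:V(G)\to\mathbb R$ satisfy $\sum_{v\in X}b(v)>\|X\|$ for all nonempty $X$. Suppose a cover of $G$ satisfies:
\begin{itemize}
\item[(i)] if $v\in\Lambda$, then $b(v)\le\ell(v)-C_0$, and all nodes of $L(v)$ have capacity at least $C_0D$;
\item[(ii)] if $x\in I$, then $b(x)=\ell(x)-1+j(x)/D$ for an integer $j(x)\le D-1$; all nodes of $L(x)$ have capacity at least $j(x)$, and all but at most one have capacity at least $C_0D$.
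\end{itemize}
Then the cover has a coloring.
\end{lemma}

\subsection{Reduction to Lemma \ref{key}}
Put $C=4C_0+8$ and $M=\lfloor R/2\rfloor$, so that $M\ge(2C_0+4)D$. Following \cite{JKMSX}, we allow each vertex $v$ to have a \emph{toughness} $t(v)\in\{0,\dots,M\}$. It is subtracted from all capacities in $L(v)$ and from the term of $v$ in $\rho$. We prove (a) and (b) together in this generality. Take a counterexample with $|V(G)|+|E(G)|$ minimum.

If a proper subset $A$ minimizes $\rho$ among nonempty sets, then both $G[A]$ and the residual cover can be colored by minimality. Therefore
\begin{equation}\label{gap}
\rho(X)\ge\rho(V(G))+1\qquad\text{for }\emptyset\ne X\subsetneq V(G).
\end{equation}

Let $\Lambda=\{v:t(v)=M\}$ and $I=V(G)\setminus\Lambda$. Suppose $u,v\in I$ are adjacent. Delete $uv$ and raise $t(u)$ and $t(v)$ by $1$. Sets containing both vertices gain $D-2\ge0$ in potential, and sets containing exactly one lose $1$. By \eqref{gap}, the hypothesis still holds, so the new cover has a coloring. It is also a coloring of the old cover, a contradiction. Hence $I$ is independent. Every list has a node of nonnegative capacity, so $G$ has an edge, and thus $\Lambda\ne\emptyset$.

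Define $b(v)=\ell(v)-M/(2D)$ for $v\in\Lambda$. For $x\in I$, let $j(x)=D-1-t(x)$ and define $b(x)$ as in (ii). Then
\begin{equation}\label{release}
D\Big(\sum_{v\in X}b(v)-\|X\|\Big)=\rho(X)+(M/2+1)|X\cap\Lambda|.
\end{equation}
We claim that this is positive for nonempty $X$. In case (a), this follows from \eqref{gap} and $\Lambda\ne\emptyset$. In case (b), if $|X\cap\Lambda|\ge4$, the right side of \eqref{release} is at least $D-R+2M+4>0$. If $|X\cap\Lambda|\le3$, then $\|X\|\le3|X|$, while every vertex has $b(v)\ge k-(M+1)/D>(k-1)/2>3$.

Now delete the poor nodes of the vertices of $\Lambda$. Since $M/(2D)\ge C_0+1$ and $R-1-M\ge C_0D$, conditions (i) and (ii) hold. Lemma \ref{key} gives a coloring, a contradiction. It remains to prove Lemma \ref{key}.

\subsection{Three tools}
The first is the rounding theorem of Beck and Fiala \cite{BF}.

\begin{lemma}\label{BF}
Let $A$ be a nonnegative matrix with column sums at most $\tau$, and let $y$ be a vector with entries in $[0,1]$. Then some $0/1$ vector $y'$ satisfies $\|A(y'-y)\|_\infty\le\tau$.
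\end{lemma}
\begin{proof}
Call a row active if its entries at the currently fractional coordinates sum to more than $\tau$. While fractional coordinates remain, they outnumber the active rows. So we can move them, keeping the values of the active rows fixed, until one more reaches $0$ or $1$. Once a row is inactive, its value changes by at most $\tau$ in total.
\end{proof}

The second is a local lemma that tolerates some bad events. It is in the spirit of the partial resampling of Harris and Srinivasan \cite{HaS}. We prove it by an induction of the kind used by Rosenfeld \cite{Ros}.

\begin{lemma}\label{LLL}
Let $(\phi(u))_{u\in T}$ be finitely many independent random variables. Consider a finite family of events. Each event $B$ is determined by the variables in a \emph{support} $T_B\subseteq T$, and has an \emph{owner} in $T_B$ and a \emph{weight} $\omega_B>0$. Suppose that $\beta>1$ and
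\begin{equation}\label{crit}
\sum_{B:\,u\in T_B}\omega_B\Pr(B)\,\beta^{|T_B|}\le\beta-1\qquad\text{for all }u\in T.
\end{equation}
Then in some outcome, for every $u$, the occurring events owned by $u$ have total weight less than $1$.
\end{lemma}
\begin{proof}
For $X\subseteq T$, let $\lambda_X(u)$ be the total weight of the occurring events with owner $u$ and support in $X$. Put
$$\Pi_X=\prod_{u\in X}\max\{0,1-\lambda_X(u)\},\qquad Z(X)=\mathbb E\,\Pi_X.$$
We show by induction on $|X|$ that $Z(X)\ge Z(X-v)/\beta$ for $v\in X$. This gives $Z(T)>0$, as required.

Pass from $\Pi_{X-v}$ to $\Pi_X$ by introducing the events with $v\in T_B\subseteq X$ one at a time. Introducing $B$ lowers the factor of its owner by at most $\omega_B\mathbf 1_B$, and the product of the other factors is at most $\Pi_{X\setminus T_B}$. By independence and the induction hypothesis,
$$Z(X-v)-Z(X)\le\sum_B\omega_B\Pr(B)Z(X\setminus T_B)\le Z(X-v)\sum_B\omega_B\Pr(B)\beta^{|T_B|-1}.$$
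By \eqref{crit}, the last sum is at most $1-1/\beta$.
\end{proof}

The third says that randomly colored neighbors rarely kill distinct nodes.

\begin{lemma}\label{rainbow}
Each of $\mu\ge1$ independent trials picks at most one element of an $n$-element set, and picks any given element with probability at most $10^{-5}$. If $n\le1000\mu$, then $\mu$ distinct elements are picked with probability at most $\exp(-10^{-7}\mu)$.
\end{lemma}
\begin{proof}
We may assume that $y=\mu/n$ lies in $[10^{-3},1]$. We have $1-p\ge e^{-p-p^2}$ for $0\le p\le1/2$. By this and convexity, the expected number of elements never picked is at least
$$ne^{-(1+10^{-5})y}\ge n(1-y+y^2/3-10^{-5}y)\ge n(1-y+y^2/4).$$
So the expected number of elements picked is at most $\mu-\mu y/4$. Changing one trial changes this number by at most $1$. By McDiarmid's inequality \cite{McD}, it exceeds its mean by at least $\lambda$ with probability at most $e^{-2\lambda^2/\mu}$. Take $\lambda=\mu y/4$.
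\end{proof}

\subsection{Levels}
We now begin the proof of Lemma \ref{key}. Put
$$K=2\cdot10^5,\qquad\gamma=10^{-8},\qquad f(m)=10^5m^3e^{-2\gamma m}.$$
Choose $0<\eta\le10^{-3}$ so small that
\begin{equation}\label{eta}
\binom mi\le e^{\gamma m}\ \text{ for }0\le i\le400\eta m,\qquad f(m)\le\frac\gamma{40}\ \text{ for }m\ge\frac1{170\eta}.
\end{equation}
Then choose an integer $C_0\ge K+22$ with
\begin{equation}\label{C0}
\frac1{C_0}\Big(4\max_{m\ge1}f(m)+\frac{62}\eta\Big)\le\frac\gamma2.
\end{equation}

\begin{lemma}\label{heights}
There are heights $h(v)\ge0$ and real shares with $p(u,v)+p(v,u)=1$ for each edge $uv$, such that $\sum_{u\in N(v)}p(v,u)\le b(v)$ for all $v$, and
$$p(u,v)=\eta e^{h(v)-h(u)}\ \text{ if }h(u)>h(v),\qquad p(u,v)\ge\eta\ \text{ if }h(u)=h(v).$$
\end{lemma}
\begin{proof}
Let $\psi(s,t)=\min\{s,t\}+\eta(1-e^{-|s-t|})$. This is $(s+t)/2$ plus a concave nonincreasing function of $|s-t|$, so $\psi$ is concave. Consider the convex function
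$$F(h)=\sum_vb(v)h(v)-\sum_{uv\in E(G)}\psi(h(u),h(v)).$$
For $h\ge0$ and $X_t=\{v:h(v)>t\}$, we have
$$F(h)\ge\int_0^\infty\Big(\sum_{v\in X_t}b(v)-\|X_t\|\Big)\,dt-\eta|E(G)|.$$
By the assumption on $b$, this tends to infinity with $\max h$. So $F$ attains a minimum on $\{h\ge0\}$, and there it has a subgradient with nonnegative coordinates. This subgradient is $b$ minus a sum of supergradients of the edge terms. Let $(p(u,v),p(v,u))$ be the supergradient for $uv$. If $h(u)\ne h(v)$, it is the gradient of $\psi$, which has the stated form. Otherwise it lies on the segment from $(\eta,1-\eta)$ to $(1-\eta,\eta)$.
\end{proof}

The \emph{level} of $v$ is $\lfloor h(v)\rfloor$. Put $s_g=\eta e^{-g}$. If $u$ is a neighbor of $w$ lying $g$ levels above $w$, then
\begin{equation}\label{shares}
p(u,w)\ge s_g/e\ \text{ for }g\ge0,\qquad p(u,w)\le e\,s_g\ \text{ for }g\ge1.
\end{equation}

A vertex $x\in I$ is \emph{small} if its shares on the edges to its own and lower levels sum to at most $K$. All other vertices of $G$ are \emph{large}. From the list of each large $x\in I$, delete the node of capacity less than $C_0D$, if there is one. Afterwards $\ell(x)\ge b(x)-1$.

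We will color the levels from the top down. In each level we color the small vertices first, and then all large vertices at once. Accordingly, a neighbor $u$ of $w$ is a \emph{predecessor} of $w$ if $u$ is on a higher level, or if $u$ is small and on the same level. Since $I$ is independent, every edge either joins two large vertices of one level, or has exactly one end that is a predecessor of the other. Define:
\begin{itemize}
\item $q(w)$, the sum of $p(w,u)$ over the neighbors $u$ that are not predecessors of $w$;
\item $\sigma(w)$, the sum of $p(u,w)$ over the large predecessors $u$ of $w$;
\item $S(w)$, the sum over the small predecessors of $w$, where one lying $g$ levels above $w$ contributes $s_g$.
\end{itemize}
A vertex $x\in I$ has $S(x)=0$, and it is small exactly when $q(x)\le K$.

\subsection{Open edges and targets}
We first select the edges on which small vertices will accept conflicts with later vertices. For every edge $xw$ with $x$ a small predecessor of $w$, let $y_{xw}=\min\{1,\frac43p(x,w)\}$. Here $w\in\Lambda$. If $x$ is $g$ levels above $w$, then \eqref{shares} gives
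\begin{equation}\label{y}
p(x,w)+s_g/9\le y_{xw}\le s_g/\eta.
\end{equation}
(When $y_{xw}=1$, we have $g=0$, and we apply \eqref{shares} to $p(w,x)$.)

Let $Q$ be the set of small $x$ with $0<q(x)\le\sigma(x)$. Form a matrix with a column for each such edge $xw$, one row for each small vertex, and two rows for each vertex of $\Lambda$. Column $xw$ has the entry $1$ in the row of $x$ and $1/20$ in the first row of $w$. If $x\in Q$, it also has the entry $p(u,x)/(20\sigma(x))$ in the second row of each predecessor $u$ of $x$. All other entries are $0$, so the column sums are at most $1.1$.

Apply Lemma \ref{BF}. Call the edges rounded to $1$ \emph{open}, and all other edges of $G$ \emph{closed}. Let $\pi(v)$ be the number of open edges at $v$. For small $x$ and for $u,w\in\Lambda$, we get
\begin{gather}
\pi(x)\le\tfrac43q(x)+1.1,\qquad\Big|\pi(w)-\sum_xy_{xw}\Big|\le22,\label{round1}\\
\sum_{x\in Q:\ u\text{ is a predecessor of }x}\pi(x)\frac{p(u,x)}{\sigma(x)}\le\tfrac43q(u)+22.\label{round2}
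\end{gather}

A predecessor joined to $w$ by a closed edge is a \emph{closed predecessor}. Let $z(w)$ be $\ell(w)$ minus the number of closed predecessors of $w$; it may be negative. We now give each $w$ a \emph{target} $r(w)\ge1$, the number of nodes it should have left at its turn. We call $w$ \emph{needy} if $\delta(w):=r(w)-z(w)>0$. A needy vertex is \emph{strong} if $\sigma(w)\ge1/10$, and \emph{weak} otherwise.

\medskip\noindent{\bf Large vertices.}
Let $a(w)=\max\{q(w),K\}+S(w)/9$ and $r(w)=\lceil a(w)/2\rceil$. By Lemma \ref{heights},
\begin{equation}\label{budget}
q(w)+\sum_{u\text{ predecessor of }w}\big(1-p(u,w)\big)\le b(w).
\end{equation}
For $w\in\Lambda$, combining this with (i), \eqref{y} and \eqref{round1} gives
$$z(w)\ge C_0+q(w)+S(w)/9-\sigma(w)-22.$$
For large $w\in I$, it gives $z(w)\ge q(w)-1-\sigma(w)$. In both cases $z(w)\ge a(w)-1-\sigma(w)$. By the definition of $r$, \eqref{y} and \eqref{round1}, every large $w$ also satisfies
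\begin{equation}\label{large}
r(w)\ge10^5,\qquad q(w)\le2r(w),\qquad\pi(w)\le S(w)/\eta+22\le19r(w)/\eta.
\end{equation}
If $w$ is needy, then $z(w)<a(w)/2$, so $\sigma(w)>a(w)/2-1\ge a(w)/4$. Hence $w$ is strong, and
\begin{equation}\label{needylarge}
S(w)\le36\sigma(w),\qquad z(w)\le2\sigma(w),\qquad\delta(w)\le\sigma(w)+2-a(w)/2\le\sigma(w).
\end{equation}

\medskip\noindent{\bf Small vertices.}
Let $x$ be small; we drop the argument $x$. All predecessors of $x$ are large and closed. Inequality \eqref{budget} holds for $x$ too, so by (ii),
\begin{equation}\label{small}
z\ge1-j/D+q-\sigma>-\sigma.
\end{equation}
Let $r=1$ if $\sigma<1/10$ and either $z=0$, or $z=1$ and $\pi\le j$. Let $r=2$ in all other cases. If $x$ is strong, then $\delta\le2+\sigma\le21\sigma$.

\begin{lemma}\label{weak}
Every weak vertex $x$ has $\delta(x)=1$, and if $r(x)=1$, then $\pi(x)+1\le j(x)$. Moreover, for every large $u$,
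$$\sum_{x\text{ weak}:\ u\text{ is a predecessor of }x}\frac{p(u,x)}{\sigma(x)}\le4D\,r(u).$$
\end{lemma}
\begin{proof}
A weak vertex $x$ is small, and $z\in\{0,1\}$ by \eqref{small}. So $\delta=1$.

If $z=0$, then $1/10>\sigma\ge1-j/D+q\ge1/D$. Hence $D>10$, $j>9$ and $q<1/10$. By \eqref{round1}, $\pi\le1$, so $\pi+1\le j$.

If $z=1$, then $r=2$, $\pi>j$ and $q\le j/D+\sigma$. For $j\ge1$, \eqref{round1} would give $\pi\le\frac43(\frac j2+\frac1{10})+1.1<j+1$, a contradiction. If $j\le-1$, then $\sigma\ge1/D$. If $j=0$, then $\pi\ge1$, so $0<q\le\sigma$ and $x\in Q$.

Thus each weak $x$ either has $\sigma(x)\ge1/D$, or lies in $Q$ and has $\pi(x)\ge1$. The sum is empty if $u\in I$. For $u\in\Lambda$, by \eqref{round2} and \eqref{large}, it is at most $Dq(u)+\frac43q(u)+22\le4Dr(u)$.
\end{proof}

A needy vertex will obtain its missing nodes from a single level of its predecessors.

\begin{lemma}\label{dominant}
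For every needy $w$ there is a level such that the set $U(w)$ of large predecessors of $w$ on that level has size $m=m(w)\ge1$, and:
\begin{itemize}
\item[(1)] $w$ has at most $400m$ predecessors on that level or below it;
\item[(2)] $\sigma(w)\le17\eta m$;
\item[(3)] $\sigma(w)\le50m^2p(u,w)$ for every $u\in U(w)$.
\end{itemize}
\end{lemma}
\begin{proof}
We have shown that $\sigma(w)>0$ and $S(w)\le36\sigma(w)$. For $g\ge1$, let $m_g$ count the large predecessors exactly $g$ levels above $w$, and let $N_g$ count all predecessors at most $g$ levels above $w$. Put $\sigma^*=\sum_gm_gs_g$. By \eqref{shares}, $\sigma(w)\le e\sigma^*$, and therefore
$$\sum_{g\ge1}N_gs_g\le\frac{\sigma^*+S(w)}{1-1/e}\le200\sigma^*.$$
Call $g$ good if $m_g\ge\max\{1,N_g/400\}$. The good values contribute at least $\sigma^*/2$ to $\sigma^*$. Choose a good $g$ maximizing $m_ge^{-g/2}$, and put $m=m_g$. Then (1) holds. If $g_0$ is the least good value, then
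$$\sigma(w)\le2e\sum_{i\text{ good}}m_is_i\le2e\eta me^{-g/2}\sum_{i\ge g_0}e^{-i/2}\le17\eta me^{-(g+g_0)/2}.$$
This gives (2). Since $m_{g_0}\ge1$, the choice of $g$ gives $e^{-g_0/2}\le me^{-g/2}$. So $\sigma(w)\le17m^2s_g$, and (3) follows from \eqref{shares}.
\end{proof}

By (2), \eqref{needylarge} and the bounds for small vertices, every needy $w$ has $z(w)\le m(w)$, and
\begin{equation}\label{strong}
\delta(w)\le400\eta\,m(w)\quad\text{and}\quad m(w)\ge\frac1{170\eta}\qquad\text{if $w$ is strong.}
\end{equation}

\subsection{The coloring}
Initially all nodes are \emph{available}. When a closed predecessor of $w$ is colored, the node that it kills in $L(w)$ becomes unavailable. There is one exception, described below: a weak vertex may keep one node killed by one predecessor. We will ensure that each $w$ has at least $r(w)$ available nodes at its turn. If $w$ is not needy, this is automatic.

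A small vertex $x$ has at most $\pi(x)$ conflicts with later vertices. It has no conflict with a predecessor unless it is weak, and then it has at most one. If $r(x)=2$, give $x$ an available node of capacity at least $C_0D\ge\pi(x)+1$. If $r(x)=1$, give it any available node. Its capacity is at least $j(x)$, which suffices by the definition of $r(x)$ and Lemma \ref{weak}.

Now let $T$ be the set of large vertices of a level, and suppose it is their turn. For each $u\in T$, fix $r(u)$ available nodes and choose $\phi(u)$ among them uniformly and independently. Put $J=C_0D$ and $\beta=e^\gamma$. We apply Lemma \ref{LLL} to two kinds of events.

\medskip\noindent{\bf Conflict events.}
For each edge inside $T$, take two copies of the event that it is a conflict, one owned by each end. For each open edge at $u\in T$, take the event that it is a conflict, with support $\{u\}$; the other end is already colored. All these events have weight $1/J$.

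Each such event whose support contains $u$ has probability at most $1/r(u)$. By \eqref{shares} and \eqref{large}, $u$ has at most $e\,q(u)/\eta\le6r(u)/\eta$ neighbors in $T$ and at most $19r(u)/\eta$ open edges. As $\beta^2\le2$, these events contribute at most $62/(\eta J)$ to the sum in \eqref{crit}.

\medskip\noindent{\bf Shortage events.}
Let $w$ be needy with $U(w)\subseteq T$, and write $m=m(w)$ and $\delta=\delta(w)$. Let $m'$ be the number of closed predecessors of $w$ to be colored after $T$. At present $w$ has at least $n=z(w)+m+m'$ available nodes. By Lemma \ref{dominant}(1), and since $\delta\le m$ and $z(w)\le m$, we have $1\le n\le401m$. Fix a set $A(w)$ of exactly $n$ available nodes. If at most $m-\delta$ of them become unavailable in this step, then $w$ will have at least
$$n-(m-\delta)-m'=r(w)$$
available nodes at its turn.

For each $Y\subseteq U(w)$ with $|Y|=m-\delta+1$, take the event that the vertices of $Y$ kill $|Y|$ distinct nodes of $A(w)$. Its support is $Y$, and its owner is any vertex of $Y$. Its weight $\omega_w$ is $1$ if $w$ is strong and $1/J$ if $w$ is weak.

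For any $u\in Y$, this event has probability at most
$$\frac n{r(u)}\cdot2e^{-4\gamma m}.$$
Indeed, $u$ must kill a node of $A(w)$, which has probability at most $n/r(u)$. This is enough if $m=1$. If $m\ge2$, then independently the other $m-\delta\ge m/2$ vertices of $Y$ must kill distinct nodes of $A(w)$. Since $G$ is simple, each of them kills at most one node of $A(w)$, and by \eqref{large} it kills a given node with probability at most $10^{-5}$. So Lemma \ref{rainbow} gives the second factor.

By \eqref{eta}, \eqref{strong} and Lemma \ref{weak}, the number of sets $Y$ is $\binom m{\delta-1}\le e^{\gamma m}$. Also $\beta^{|Y|}\le e^{\gamma m}$. Hence, by Lemma \ref{dominant}(3), the events of $w$ contribute at most
$$\omega_w\,\frac{802m\,e^{-2\gamma m}}{r(u)}\le\omega_w\,\frac{f(m)\,p(u,w)}{\sigma(w)\,r(u)}$$
to the sum in \eqref{crit} at a vertex $u\in U(w)$. By \eqref{eta} and \eqref{strong}, all strong vertices together contribute at most $\frac\gamma{40}\cdot10q(u)/r(u)\le\gamma/2$. By Lemma \ref{weak}, all weak vertices together contribute at most $4D\max f/J$.

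\medskip
By \eqref{C0}, the whole sum in \eqref{crit} is at most $\gamma\le\beta-1$. So we can color $T$ so that no event of a strong vertex occurs, and every $u\in T$ owns fewer than $J$ occurring events.

If no event of a needy vertex $w$ occurs, then at most $m-\delta$ nodes of $A(w)$ are killed, as required. Otherwise $w$ is weak and its only event, the one with $Y=U(w)$, occurs. In that case we let $w$ keep the node killed by the owner of this event. No other vertex of $U(w)$ kills that node, and $A(w)$ loses only $m-1=m-\delta$ nodes. This is the exception announced above. Thus all targets are met.

Finally, each present or future conflict at $u\in T$ is an edge inside $T$, an open edge, or an edge to a weak vertex that kept the node killed by $u$. These correspond to distinct occurring events owned by $u$. So $u$ has fewer than $J=C_0D$ conflicts, which is within its capacity. This proves Lemma \ref{key} and completes the proof of Theorem \ref{gen}.\qed

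\section{Constructions}

For $k=2$, the graphs in \cite[Section 5]{JKMX} attain the bound of Theorem \ref{main} exactly. For general $k$ we borrow their idea of passing a forced choice along a path. Let $D=d_1+1$. In each list, call the first node poor and the other $k-1$ nodes rich.

Fix $t\ge2$ and start with an independent set $B=\{b_1,\dots,b_{k-1}\}$. A \emph{chain} consists of new vertices $x_1,\dots,x_t$ and their \emph{satellites}. With $x_0=b_1$, each $x_i$ is joined to $x_{i-1}$ and to $b_2,\dots,b_{k-1}$. The vertex $x_i$ has $d_1$ satellites if $i<t$, and $d_1+1$ satellites if $i=t$. Each satellite of $x_i$ is joined to $x_i$ and to all of $B$. Let $G_t$ consist of $B$ and $N=k^{k-1}((k-1)d_k+1)$ disjoint chains.

\begin{proposition}\label{constr}
The graph $G_t$ is not $\dd$-colorable, and $\mad(G_t)\le2k-\frac2D+\frac2{Dt}$. If \eqref{hyp} holds, then every $\dd$-critical subgraph of $G_t$ has $n\ge t$ vertices and at most $((kD-1)n+N)/D$ edges.
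\end{proposition}
\begin{proof}
Assign $(k-1)d_k+1$ chains to each tuple $(\alpha_1,\dots,\alpha_{k-1})$ with $\alpha_s\in L(b_s)$. On these chains, define the cover as follows. The nodes $\alpha_1,\dots,\alpha_{k-1}$ kill the $k-1$ rich nodes of $x_1$ and of every satellite. For $i\ge2$, the poor node of $x_{i-1}$ and the nodes $\alpha_2,\dots,\alpha_{k-1}$ kill the rich nodes of $x_i$. The poor node of $x_i$ kills the poor nodes of its satellites.

Suppose there is a coloring. At most $(k-1)d_k$ conflicts meet $B$, so some chain assigned to the tuple chosen on $B$ has no conflict with $B$. In this chain, $x_1$ and all satellites get poor nodes. If $i<t$ and $x_i$ gets its poor node, then it has $d_1$ conflicts with its satellites. So $x_ix_{i+1}$ is not a conflict, and $x_{i+1}$ gets its poor node too. Hence $x_t$ gets its poor node and has $d_1+1$ conflicts, a contradiction.

Now let $X\subseteq V(G_t)$ and $\rho(X)=(kD-1)|X|-D\|X\|$. Direct each edge meeting $B$ towards $B$. Direct the remaining edges from $x_i$ to $x_{i-1}$, and from the satellites of $x_i$ to $x_i$. A vertex of out-degree $s$ in $G_t[X]$ contributes $kD-1-Ds$ to $\rho(X)$. Thus $x_i\in X$ contributes at least $D-1$, and at least $2D-1$ if $x_{i-1}\notin X$. A satellite of $x_i$ contributes at least $-1$, and at least $0$ if $x_i\notin X$.

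It follows that each chain contributes at least $-1$, and at least $0$ unless all of $x_1,\dots,x_t$ lie in $X$. The vertices of $B\cap X$ contribute positively. Therefore
$$\rho(X)\ge-\min\{N,\lfloor|X|/t\rfloor\}.$$
This gives the bounds on $\mad(G_t)$ and on the number of edges. If $X$ is the vertex set of a $\dd$-critical subgraph, then $\rho(X)<0$ by the lower bound in Theorem \ref{main}. Hence $|X|\ge t$.
\end{proof}

Since $N$ does not depend on $t$, letting $t\to\infty$ proves the sharpness statements in Theorem \ref{main} and Corollary \ref{cor}.

\begin{thebibliography}{99}
\bibitem{BF} J. Beck and T. Fiala, ``Integer-making'' theorems, \emph{Discrete Appl. Math.} 3 (1981), 1--8.
\bibitem{BK} O. V. Borodin and A. V. Kostochka, Defective 2-colorings of sparse graphs, \emph{J. Combin. Theory Ser. B} 104 (2014), 72--80.
\bibitem{DKMR} P. Dorbec, T. Kaiser, M. Montassier and A. Raspaud, Limits of near-coloring of sparse graphs, \emph{J. Graph Theory} 75 (2014), 191--202.
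\bibitem{DP} Z. Dvo\v r\'ak and L. Postle, Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8, \emph{J. Combin. Theory Ser. B} 129 (2018), 38--54.
\bibitem{GKKLP} A. Grzesik, L. Kopfov\'a, G. Kucheriya, B. Li and M. Prorok, Proof of the mad conjecture and its coloring applications, arXiv:2610.04645.
\bibitem{Hak} S. L. Hakimi, On the degrees of the vertices of a directed graph, \emph{J. Franklin Inst.} 279 (1965), 290--308.
\bibitem{HaS} D. G. Harris and A. Srinivasan, The Moser--Tardos framework with partial resampling, arXiv:1406.5943.
\bibitem{HS} F. Havet and J.-S. Sereni, Improper choosability of graphs and maximum average degree, \emph{J. Graph Theory} 52 (2006), 181--199.
\bibitem{HW} K. Hendrey and D. R. Wood, Defective and clustered choosability of sparse graphs, arXiv:1806.07040.
\bibitem{JKMSX} Y. Jing, A. Kostochka, F. Ma, P. Sittitrai and J. Xu, Defective DP-colorings of sparse multigraphs, arXiv:1912.03421.
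\bibitem{JKMX} Y. Jing, A. Kostochka, F. Ma and J. Xu, Defective DP-colorings of sparse simple graphs, arXiv:2006.10244.
\bibitem{KX} A. Kostochka and J. Xu, Sparse critical graphs for defective DP-colorings, arXiv:2306.14295.
\bibitem{McD} C. McDiarmid, On the method of bounded differences, in \emph{Surveys in Combinatorics, 1989}, Cambridge Univ. Press, 1989, 148--188.
\bibitem{Ros} M. Rosenfeld, Another approach to non-repetitive colorings of graphs of bounded degree, \emph{Electron. J. Combin.} 27 (2020), P3.43.
\end{thebibliography}
\end{document}
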